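\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\frC}{\mathfrak{C}}
\newcommand{\nnZ}{\mathbb{Z}_{\geq 0}}
\newcommand{\nnR}{\mathbb{R}_{\geq 0}}

\begin{document}

\title[Power ideals of transversal matroids are monomial]{A short proof that power ideals of transversal matroids are monomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sarmiento proved that the power ideal of the generic representation of a transversal matroid is monomial, and that its standard monomials correspond to the lattice points of a polymatroid.

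We give a short proof of both statements. One inclusion of ideals comes from a single application of Hall's theorem, and the other from the fact that a nonzero polynomial of degree $k$ has at most $k$ linear factors. No Hilbert series is computed. The proof applies to every representation with the prescribed zeros, and it shows that the ideal is monomial in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{power ideal} is an ideal generated by powers of linear forms. Every vector configuration $V$ determines such an ideal $\cI(V)$, with one generator for each hyperplane spanned by its vectors. These ideals come from the work of de Boor, Dyn and Ron on box splines~\cite{dBDR91}, and their quotients are now known as central zonotopal algebras~\cite{AP10,HR11}. For configurations coming from graphs, Postnikov and Shapiro~\cite{PS04} showed that the quotient has a monomial basis indexed by $G$-parking functions.

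Sarmiento~\cite{Sar19} discovered that more is true for the generic configuration representing a transversal matroid: the ideal $\cI(V)$ is itself monomial. He also identified the exponents of the standard monomials with the lattice points of a polymatroid. This gave a second proof of Oh's theorem~\cite{Oh13} that the $h$-vectors of cotransversal matroids are pure $O$-sequences.

The only earlier proof of Sarmiento's theorem that we know is his own. It places a monomial ideal between $\cI(V)$ and the kernel of a map to a squarefree algebra. The first inclusion rests on an analysis of minors and the rank formula for transversal matroids, and the second on the polymatroid form of Rado's theorem. The argument is closed by the theorem that this kernel equals $\cI(V)$. That theorem is taken from~\cite{PS04} and reproved in~\cite{Sar19} by comparing three algebras, using Stanley--Reisner theory and the Tutte polynomial formula for the Hilbert series of the quotient by $\cI(V)$.

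The purpose of this note is to prove the theorem (Theorem~\ref{thm:main} and Corollary~\ref{cor:basis}) without any of these tools. To put a power $u^k$ in $\cI(V)$, we apply a linear functional that kills $\cI(V)$ and regard the result as a polynomial in $u$. It has degree at most $k$ and, by induction, more than $k$ linear factors, so it is zero. Apart from linear algebra and unique factorization, the one result we use is Hall's marriage theorem. For the generic representation even that can be avoided (Remark~\ref{rem:nohall}).

The construction in~\cite{Sar19} takes place in characteristic zero. Our argument gives monomiality over any field, whereas the description of the standard monomials can fail in positive characteristic (Example~\ref{ex:small}).

Section~\ref{sec:power} defines power ideals and proves the lemma just described. Section~\ref{sec:transversal} recalls transversal matroids and works out an example, and Section~\ref{sec:main} proves the theorem. Section~\ref{sec:connection}, which the proofs do not use, traces the ingredients to earlier work.

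\subsection*{Notation and conventions}
We write $[d]:=\{1,\ldots,d\}$ and $R:=\kk[x_1,\ldots,x_d]$, where $\kk$ is a field and $d\geq1$. Linear forms in $R$ are regarded as functions on $\kk^d$. For $q\in\nnZ^d$ with coordinate sum $k$, we write $x^q:=\prod_j x_j^{q_j}$ and $\binom{k}{q}:=k!/\prod_j q_j!$.

We assume that $\kk$ is infinite, so that polynomials may be identified with polynomial functions. This loses nothing: extending the field changes neither the matroids nor the generators of the ideals below, and an element of $R$ lies in an ideal exactly when it lies in the extended ideal.

\section{Vector configurations and their power ideals}
\label{sec:power}

Let $V=(v_s\colon s\in S)$ be a finite family of vectors spanning $\kk^d$. Its matroid $M(V)$ has rank function $r(T):=\dim\operatorname{span}\{v_s\colon s\in T\}$, and the dual matroid has rank function $r^\perp(T):=|T|-d+r(S\setminus T)\geq 0$. For $T\subseteq S$ put
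\[
U_T:=\{u\in R\text{ a linear form}\colon u(v_s)=0\text{ for all }s\notin T\}.
\]
This space has dimension $d-r(S\setminus T)$, so
\begin{equation}\label{eq:rank}
r^\perp(T)=|T|-\dim U_T.
\end{equation}

A \emph{hyperplane} of $V$ is a maximal subset $H\subseteq S$ of rank $d-1$. Up to a scalar there is exactly one nonzero linear form $\ell_H$ vanishing on all $v_s$ with $s\in H$. We set $\rho_H:=|S\setminus H|$.

\begin{definition}
The \emph{power ideal} and the \emph{power algebra} of $V$ are
\[
\cI(V):=\bigl(\ell_H^{\rho_H}\colon H\text{ a hyperplane of }V\bigr)\subseteq R,
\qquad \cP(V):=R/\cI(V).
\]
\end{definition}

The next lemma holds for every configuration. Its statement is known in characteristic zero; see Section~\ref{sec:connection}.

\begin{lemma}\label{lem:power}
If $T\subseteq S$ and $u\in U_T$, then $u^{r^\perp(T)+1}\in\cI(V)$.
\end{lemma}

\begin{proof}
We use induction on $|T|$. Write $U:=U_T$ and $k:=r^\perp(T)+1=|T|-\dim U+1$. We may assume $U\neq0$, which disposes of $T=\emptyset$. Each $s\in T$ defines a linear function $e_s\colon u\mapsto u(v_s)$ on $U$. If some $e_s$ is zero, then $U=U_{T\setminus\{s\}}$, and induction gives even $u^{k-1}\in\cI(V)$. So assume that no $e_s$ is zero.

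If $\dim U=1$, then $H:=S\setminus T$ is a hyperplane, $U=\kk\,\ell_H$ and $k=\rho_H$, so the claim holds by definition.

Let $\dim U\geq2$, so that $k<|T|$. Take any linear functional $\lambda\colon R\to\kk$ vanishing on $\cI(V)$. It suffices to show that
\[
p(u):=\lambda(u^k),
\]
a polynomial function on $U$ of degree at most $k$, is zero.

Partition $T$ into classes according to proportionality of the $e_s$. Let $C$ be a class, let $m:=|C|$, and pick $s\in C$. Then $U_{T\setminus C}=\ker e_s$ has dimension $\dim U-1$, so~\eqref{eq:rank} gives $r^\perp(T\setminus C)=k-m$. By induction,
\[
w^{k-m+1}\in\cI(V)\quad\text{for all }w\in\ker e_s.
\]
Fix $z\in U$ with $e_s(z)=1$, and write $u\in U$ as $u=e_s(u)z+w$ with $w\in\ker e_s$. In the expansion
\[
p(u)=\sum_{i=0}^{k}\binom{k}{i}\,e_s(u)^i\,\lambda(z^iw^{k-i}),
\]
the terms with $i<m$ vanish. Hence $e_s^m$ divides $p$.

Different classes give coprime factors. So $p$ is divisible by a polynomial of degree $\sum_C|C|=|T|>k$, and therefore $p=0$.
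\end{proof}

\section{Transversal matroids and their representations}
\label{sec:transversal}

Let $A=(A(j)\colon j\in[d])$ be a \emph{set system}, that is, a family of subsets of $S$. For $J\subseteq[d]$ write $A(J):=\bigcup_{j\in J}A(j)$. A \emph{transversal} of $A$ is a set of $d$ distinct elements $s_1,\ldots,s_d$ with $s_j\in A(j)$ for all $j$.

\begin{theorem}[Hall~\cite{Hal35}]\label{thm:hall}
A set system $A$ has a transversal if and only if $|A(J)|\geq|J|$ for all $J\subseteq[d]$.
\end{theorem}

When $A$ has a transversal we say that it has \emph{rank $d$}. Its transversals are then the bases of the \emph{transversal matroid} $M(A)$.

\begin{definition}
A configuration $V=(v_s\colon s\in S)$ in $\kk^d$ is an \emph{$A$-representation} if $M(V)=M(A)$ and the coordinate $(v_s)_j$ is zero whenever $s\notin A(j)$.
\end{definition}

The configuration $V(A)$ studied in~\cite{Sar19} is obtained by choosing the coordinates $(v_s)_j$ with $s\in A(j)$ algebraically independent and the others zero. It is an $A$-representation. Indeed, the determinant of any $d$ of its vectors is a signed sum of distinct monomials in these coordinates, one for each way of ordering the $d$ labels as a transversal.

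\begin{example}\label{ex:small}
Let $A=(\{1,2,3,4\},\{3,4,5\})$ and $\operatorname{char}\kk\neq2$. The columns of
\[
\begin{pmatrix}1&1&1&1&0\\0&0&1&-1&1\end{pmatrix}
\]
form an $A$-representation $V$, and
\[
\cI(V)=\bigl(x_1^4,\ x_2^3,\ (x_1-x_2)^4,\ (x_1+x_2)^4\bigr)
=\bigl(x_1^4,\ x_2^3,\ 4x_1^3x_2,\ 6x_1^2x_2^2\bigr).
\]
For $T=S$, the proof of Lemma~\ref{lem:power} shows that the quartic $\lambda\bigl((c_1x_1+c_2x_2)^4\bigr)$ is divisible by the quintic $c_1^2c_2(c_1+c_2)(c_1-c_2)$, and hence is zero.

In characteristic zero, the standard monomials are the nine $x^q$ with $q_1\leq3$, $q_2\leq2$ and $q_1+q_2\leq3$. In characteristic $3$ the ideal is still monomial, but $x_1^2x_2^2$ is a tenth standard monomial.
\end{example}

\section{Main result}
\label{sec:main}

Fix a set system $A$ of rank $d$ and an $A$-representation $V$, for instance $V=V(A)$.

\begin{theorem}[{\cite[Theorem~4.1]{Sar19}} for $V(A)$ in characteristic zero]\label{thm:main}
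The ideal $\cI(V)$ is monomial.
\end{theorem}

We prove this by exhibiting monomial generators. As in~\cite{Sar19}, put $f_A(J):=r^\perp(A(J))$ for $J\subseteq[d]$.

\begin{definition}
Let $\cK(A)\subseteq R$ be the monomial ideal generated by the individual terms $\binom{f_A(J)+1}{q}x^q$ of the polynomials
\[
\Bigl(\sum_{j\in J}x_j\Bigr)^{f_A(J)+1},\qquad\emptyset\neq J\subseteq[d].
\]
\end{definition}

The two propositions below show that $\cI(V)=\cK(A)$. Both use the space $X_J:=\operatorname{span}\{x_j\colon j\in J\}$. If $j\in J$ and $s\notin A(J)$, then $x_j(v_s)=0$. Thus
\begin{equation}\label{eq:zeros}
X_J\subseteq U_{A(J)}.
\end{equation}

\begin{proposition}\label{prop:first}
$\cI(V)\subseteq\cK(A)$.
\end{proposition}

\begin{proof}
A hyperplane $H$ contains no basis, hence no transversal of $A$. Hall's theorem, applied to $(A(j)\cap H\colon j\in[d])$, gives a set $J$ with
\[
|A(J)\cap H|<|J|.
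\]
Since there are fewer equations than unknowns, some nonzero $u\in X_J$ vanishes on all $v_s$ with $s\in A(J)\cap H$. By~\eqref{eq:zeros} it also vanishes on all $v_s$ with $s\notin A(J)$, so we may take $\ell_H=u$. By~\eqref{eq:rank} and~\eqref{eq:zeros},
\begin{equation}\label{eq:chain}
f_A(J)\leq|A(J)|-|J|<|A(J)\setminus H|\leq\rho_H.
\end{equation}
So $\ell_H^{\rho_H}$ is a multiple of $u^{f_A(J)+1}$, which lies in $\cK(A)$ by the multinomial theorem.
\end{proof}

\begin{proposition}\label{prop:second}
$\cK(A)\subseteq\cI(V)$.
\end{proposition}

\begin{proof}
Let $J\neq\emptyset$ and $k:=f_A(J)+1$. By~\eqref{eq:zeros} and Lemma~\ref{lem:power}, the $k$-th power of every form $\sum_{j\in J}c_jx_j$ lies in $\cI(V)$. That is,
\[
\sum_q c^q\,\binom{k}{q}x^q=0\quad\text{in }\cP(V),\text{ for all }c\in\kk^J,
\]
where $x^q$ runs over the monomials of degree $k$ in the variables indexed by $J$. The left side is a polynomial in $c$ with coefficients in $\cP(V)$. Since $\kk$ is infinite, each coefficient $\binom{k}{q}x^q$ is zero in $\cP(V)$.
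\end{proof}

This proves Theorem~\ref{thm:main}. Sarmiento's \emph{parking polymatroid} and \emph{nonparking ideal} are
\begin{align*}
\frC(A)&:=\Bigl\{q\in\nnR^d\colon\sum_{j\in J}q_j\leq f_A(J)\text{ for all }J\subseteq[d]\Bigr\},\\
\cN(A)&:=\bigl(x^q\colon q\in\nnZ^d\setminus\frC(A)\bigr).
\end{align*}

\begin{corollary}[{\cite[Corollary~4.7]{Sar19}} for $V(A)$]\label{cor:basis}
If $\operatorname{char}\kk=0$, then $\cI(V)=\cN(A)$, and the monomials $x^q$ with $q\in\frC(A)\cap\nnZ^d$ form a basis of $\cP(V)$.
\end{corollary}

\begin{proof}
No multinomial coefficient vanishes in $\kk$. So a monomial $x^q$ lies in $\cK(A)=\cI(V)$ exactly when $\sum_{j\in J}q_j>f_A(J)$ for some $J$, that is, when $q\notin\frC(A)$.
\end{proof}

\begin{remark}\label{rem:nohall}
For $V=V(A)$, Hall's theorem can be replaced by a count of parameters. Write $\ell_H=\sum_{j\in J}c_jx_j$ with all $c_j\neq0$, scaled so that one of them is $1$. For each $s\in A(J)\cap H$, the equation $\ell_H(v_s)=0$ expresses one nonzero coordinate of $v_s$ through its other coordinates and the $c_j$. Hence the $N$ algebraically independent coordinates of $V(A)$ lie in a field generated over the prime field by $N-|A(J)\cap H|+|J|-1$ elements. This forces $|A(J)\cap H|<|J|$, and the proof of Proposition~\ref{prop:first} continues as before.
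\end{remark}

\section{Connection with zonotopal algebra and interpolation}
\label{sec:connection}

In characteristic zero, the Hilbert series of $\cP(V)$ is $z^{|S|-d}\,\mathcal{T}_{M(V)}(1,z^{-1})$, where $\mathcal{T}$ is the Tutte polynomial~\cite{AP10,dBDR91,HR11}. In particular $\cP(V)$ vanishes in degrees above $|S|-d$. Applying this to the contraction of $V$ by $S\setminus T$ gives Lemma~\ref{lem:power} in that characteristic. Over $\mathbb{C}$, the same exponents appear in the description by Crowley and Larson of the dual of $\cP(V)$ as the sections of a line bundle on the augmented wonderful variety~\cite[Theorem~1.1 and Proposition~1.3]{CL26}. Our point is that this degree bound is the only part of the general theory that Theorem~\ref{thm:main} requires, and that it has a direct proof.

That proof uses classical ideas. Passing from $\lambda$ to the polynomial $u\mapsto\lambda(u^k)$ is Macaulay's duality, which Emsalem and Iarrobino~\cite{EI95} used to translate powers of linear forms into vanishing conditions. Restricting a polynomial to a hyperplane and dividing by the equation of that hyperplane is the elementary half of the deletion--contraction sequence of Ardila and Postnikov~\cite[Proposition~4.4]{AP10}. It is also a familiar way to prove uniqueness for interpolation at the vertices of a hyperplane arrangement, as in the schemes of Chung and Yao~\cite{CY77} and Hakopian~\cite{Hak84}. We never need the other half of that sequence, its exactness on the right, on which the Hilbert series computation of~\cite{AP10} rests.

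The function $f_A$ and the inequalities $f_A(J)\leq|A(J)|-|J|<\rho_H$ of~\eqref{eq:chain} are Sarmiento's, and so is the idea of using Hall's theorem to prove them. He takes $J$ to be the support of $\ell_H$ and studies it through minors. We let Hall's theorem produce $J$, and then find $\ell_H$ by solving linear equations.

\begin{remark}
Corollary~\ref{cor:basis} is proved here without knowing the dimension of $\cP(V)$. To recover Oh's theorem from it, as in~\cite[Section~5]{Sar19}, one still needs the Hilbert series formula above, which identifies the numbers of standard monomials in each degree with the $h$-vector of the dual of $M(A)$.
\end{remark}

\end{document}
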